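\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stochastic transport equation up to the critical form-bound]{Stochastic transport equation with singular drift up to the critical form-bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stochastic transport equation with noise intensity $\sigma$ and time-dependent drift of form-bound $\delta$ is well posed if $\sqrt\delta\le\sigma^2$, and that this range cannot be enlarged. The solution is carried by strong solutions of the characteristic SDE, and has fractional Sobolev regularity whenever $\sqrt\delta<\sigma^2$. The best integrability exponent of its gradient is $\sigma^2(6\sqrt3\,\delta)^{-1/2}+O(1)$ as $\delta\downarrow0$. Along the way we show, for an arbitrary locally square integrable drift, that if weak solutions of finite energy exist from almost every point, then they are strong for almost every point.
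\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge3$, $T>0$, $\sigma>0$, and put $Q=[0,T]\times\R^d$. Let $B_t$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$ with augmented natural filtration $\mathcal F_t$. We study the stochastic transport equation (STE) in Stratonovich form,
\begin{equation}\label{ste}
du+b\cdot\nabla u\,dt+\sigma\nabla u\circ dB_t=0\quad\text{on }Q,\qquad u|_{t=0}=f,
\end{equation}
and ask how large the singularities of $b$ can be before uniqueness or Sobolev regularity is lost. Their size is measured as follows.

\begin{definition}
A field $b\in L^2_{\loc}(Q,\R^d)$ is form-bounded with bound $\delta>0$, written $b\in\F_\delta$, if there is a function $1\le\lambda\in L^1(0,T)$ such that for a.e.\ $t$
\begin{equation}\label{fb}
\|b(t)\varphi\|_2^2\le\delta\bigl(\|\nabla\varphi\|_2^2+\lambda(t)\|\varphi\|_2^2\bigr),\qquad\varphi\in W^{1,2}.
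\end{equation}
\end{definition}

Examples are the fields in weak $L^d$, those in the critical Ladyzhenskaya--Prodi--Serrin class, and the Hardy drift
\begin{equation}\label{hardy}
b(x)=\sqrt\delta\,\frac{d-2}{2}\,|x|^{-2}x .
\end{equation}

Kinzebulatov, Sem\"enov and Song \cite{KSS}, extending the method of Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, treated time-independent $b\in\F_\delta$. They obtained existence, uniqueness and strong convergence of smooth approximations for $\sqrt\delta<\sigma^2/(2+8d)$. For even $p$ they also proved
\begin{equation}\label{reg0}
\sup_{t\le T}\bigl\|\E|\nabla u(t)|^p\bigr\|_2\le C\|\nabla f\|_{2p}^p
\end{equation}
under the condition $2(1+2pd)\sqrt\delta<\sigma^2$.

Later work on the associated SDE falls into two groups. Strong solutions from every point were constructed for critical Lebesgue drifts by Krylov \cite{Kr} and R\"ockner--Zhao \cite{RZ}, and for form-bounded drifts by Kinzebulatov--Madou \cite{KM} and Luo--Zhao \cite{LZ}. The last paper also gives a Sobolev flow and allows multiplicative noise. These results all need a sufficiently small form-bound. On the other hand, weak solutions and the Feller semigroup exist for all $\sqrt\delta<\sigma^2$ \cite{KS1,KS2}, and the Kolmogorov equation has been solved at $\sqrt\delta=\sigma^2$ \cite{Ki,KS2}. (In those papers $\sigma=\sqrt2$, so the critical value is $\delta=4$.) One cannot in general pass from weak solutions to strong ones: see the counterexamples of Hess-Childs--Rowan \cite{HR} and of \cite{LZ}.

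For the STE, and for almost every starting point of the SDE, we close the gap between these two ranges.

\smallskip
1.~The STE is well posed, and is solved by strong stochastic characteristics, for all $b\in\F_\delta$ with $\sqrt\delta\le\sigma^2$. For every larger $\delta$ uniqueness fails for the drift \eqref{hardy}. This follows from a necessary and sufficient condition for well-posedness valid for all $b\in L^2_{\loc}$ (Theorems \ref{thm_sde} and \ref{thm_ste}).

\smallskip
2.~For every $\sqrt\delta<\sigma^2$ the solution lies in a fractional Sobolev space (Theorem \ref{thm_reg}). A full derivative in $L^2$ is not available in this whole range (Theorem \ref{thm_loss}).

\smallskip
3.~Estimate \eqref{reg0} holds for even $p$ under the dimension-free condition $2(2p-1)\sqrt\delta<\sigma^2$. Moreover, let $p_*(\delta)$ be the supremum of those $p$ for which $u(t)\in L^p(\Omega,W^{1,p}_{\loc})$ for all $b\in\F_\delta$, $f\in C_c^\infty$ and $t\le T$. Theorems \ref{thm_reg} and \ref{thm_loss} give, as soon as the left-hand side exceeds $2$,
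\begin{equation}\label{pstar}
\frac{\sigma^2}{\sqrt{6\sqrt3\,\delta}}-\frac{d-1}{2}\;\le\;p_*(\delta)\;\le\;\frac{\sigma^2}{\sqrt{6\sqrt3\,\delta}}+1 .
\end{equation}
The lower bound provided by \cite{KSS} is asymptotically $\sigma^2/(4d\sqrt\delta)$.

\smallskip
We do not determine $p_*(\delta)$ exactly, nor do we decide whether fractional regularity survives at $\sqrt\delta=\sigma^2$.

The first two results rest on an energy estimate for two trajectories driven by the same noise (Proposition \ref{p_two}). The noise smooths only the common translation of the pair. But the relative velocity $b(x+z)-b(x)$ is a divergence in exactly that variable, so it can be integrated by parts. What remains is absorbed by killing the pair at a rate given by the squared maximal function of $b$, and no smallness is needed. Two-point functionals with maximal functions go back to Crippa--De Lellis \cite{CD}, and damping weights of this kind to Bresch--Jabin \cite{BJ}; there the drift has a derivative. The constant in \eqref{pstar} comes from an anisotropic improvement of \eqref{fb} (Lemma \ref{l_aniso}).

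\subsection*{Notations}
We write $\langle f,g\rangle=\langle fg\rangle=\int fg\,dx$ and $D_R=\{|x|<R\}$. The centered Hardy--Littlewood maximal function of $|g|$ in the variable $x$ is $Mg$. On $Q$, ``local'' and ``compact support'' refer to $x$ only. Put
$$
\varkappa:=\Bigl(\frac{3\sqrt3}{2}\Bigr)^{1/2}=1.61\ldots,\qquad\text{so that }2\varkappa=\sqrt{6\sqrt3}.
$$

\section{Main results}

We need two preliminary notions.

\smallskip
1.~Let $c\in L^2_{\loc}(Q,\R^d)$ be Borel. A weak solution of
\begin{equation}\label{sde}
X_s=x+\int_0^sc(r,X_r)\,dr+\sigma B_s,\qquad0\le s\le T,
\end{equation}
has \emph{finite energy} if $\int_0^T|c(r,X_r)|^2dr<\infty$ a.s. We call $c$ \emph{non-explosive} on $[0,T]$ if such a solution exists for a.e.\ $x$. The backward characteristics of \eqref{ste} are given by
\begin{equation}\label{back}
Y^{t,x}_s=x-\int_0^sb(t-r,Y^{t,x}_r)\,dr+\sigma(B_{t-s}-B_t),\qquad0\le s\le t .
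\end{equation}
We call $b$ \emph{conservative} if $-b(t-\cdot,\cdot)$ is non-explosive on $[0,t]$ for every $t\in(0,T]$. If $b\in C_c^\infty(Q)$, then the solution of \eqref{ste} is $u(t,x)=f(Y^{t,x}_t)$.

\smallskip
2.~An \emph{energy solution} with drift $b$ and datum $f\in L^\infty$ is a bounded function $v$ on $Q$ with $\nabla v\in L^2_{\loc}(Q)$ such that
$$
\langle v(t),\varphi\rangle=\langle f,\varphi\rangle-\int_0^t\Bigl(\frac{\sigma^2}{2}\langle\nabla v,\nabla\varphi\rangle+\langle b\cdot\nabla v,\varphi\rangle\Bigr)ds,\qquad t\le T,\ \varphi\in C_c^\infty .
$$
For $h\in L^\infty([0,T],\R^d)$ put $\mathcal E_h=\exp(\int_0^Th\,dB-\frac12\int_0^T|h|^2dt)$. These variables are total in $L^2(\Omega,\mathcal F_T)$. As in \cite{Ma,FNO}, we test the It\^o form of \eqref{ste} against them.

\begin{definition}
A progressively measurable $u\in L^\infty(\Omega\times Q)$ is a \emph{weak solution} of \eqref{ste} if, for every $h$, the function $u^h:=\E[\mathcal E_hu]$ agrees a.e.\ with an energy solution with drift $b+\sigma h$ and datum $f$.
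\end{definition}

No differentiability of $u$ itself, and no condition on $\dv b$, is required.

\begin{theorem}\label{thm_sde}
Let $c\in L^2_{\loc}(Q,\R^d)$ be non-explosive on $[0,T]$. Then for a.e.\ $x$ equation \eqref{sde} has a strong solution $X^x$ of finite energy, and pathwise uniqueness holds among solutions of finite energy.

Let $c_m\in C_c^\infty(Q)$ converge to $c$ in $L^2_{\loc}(Q)$, and let $X^{m,x}$ be the corresponding solutions. Then $\sup_s|X^{m,x}_s-X^x_s|\to0$, and $f(X^{m,x}_T)\to f(X^x_T)$ for all $f\in L^\infty$, in measure on $\Omega\times D_R$ for every $R$.
\end{theorem}

\begin{theorem}\label{thm_ste}
Let $b\in L^2_{\loc}(Q,\R^d)$ and $f\in L^\infty$.

{\rm(\textit{i})} Problem \eqref{ste} has a weak solution. It is unique if and only if $b$ is conservative.

{\rm(\textit{ii})} Let $b$ be conservative. Then $u(t,x)=f(Y^{t,x}_t)$, where $Y$ is the strong solution of \eqref{back}. For any $b_m\in C_c^\infty(Q)$ converging to $b$ in $L^2_{\loc}(Q)$, the corresponding solutions satisfy
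$$
u_m\to u\quad\text{in }C\bigl([0,T],L^2(\Omega\times D_R)\bigr)\text{ for every }R .
$$
If $b$ does not depend on time, then also $\nabla\int_0^tu\,ds\in L^2(\Omega\times D_R)$ and, a.s.\ for each $t$ and $\varphi\in C_c^\infty$,
\begin{equation}\label{ident}
\langle u(t)-f,\varphi\rangle+\Bigl\langle b\cdot\nabla\!\int_0^t\!u\,ds,\varphi\Bigr\rangle-\sigma\Bigl\langle\int_0^t\!u\,dB_s,\nabla\varphi\Bigr\rangle+\frac{\sigma^2}{2}\Bigl\langle\nabla\!\int_0^t\!u\,ds,\nabla\varphi\Bigr\rangle=0 .
\end{equation}

{\rm(\textit{iii})} Every $b\in\F_\delta$ with $\sqrt\delta\le\sigma^2$ is conservative. So is every divergence-free $b\in L^2_{\loc}(Q)$ that belongs to $L^1(Q)+L^1([0,T],L^\infty)$. If $\sqrt\delta>\sigma^2$, then the field \eqref{hardy} is not conservative.
\end{theorem}

Identity \eqref{ident} is the form of the equation used in \cite[Theorem 1]{KSS}. We turn to regularity.

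\begin{theorem}\label{thm_reg}
Let $b\in\F_\delta$ with $\sqrt\delta<\sigma^2$, and let $u$ be the weak solution of \eqref{ste}.

{\rm(\textit{i})} There is $s=s(d,\delta/\sigma^4)>0$ such that, for all $R$ and $f\in L^\infty\cap W^{1,4}$,
$$
\sup_{t\le T}\E\|u(t)\|^2_{W^{s,2}(D_R)}\le C\bigl(\|f\|_\infty+\|f\|_{W^{1,4}}\bigr)^2 .
$$

{\rm(\textit{ii})} Let $p\ge2$, and assume one of the conditions
$$
{\rm(a)}\ \ \varkappa(2p+d-1)\sqrt\delta<\sigma^2;\qquad\qquad{\rm(b)}\ \ p\text{ is an even integer and }2(2p-1)\sqrt\delta<\sigma^2 .
$$
Then, for all $f\in L^\infty\cap W^{1,2p}$,
\begin{equation}\label{grad}
\sup_{t\le T}\bigl\|\E|\nabla u(t)|^p\bigr\|_2+\bigl\|\E|\nabla u|^p\bigr\|_{L^2([0,T],L^{\frac{2d}{d-2}})}\le C\|\nabla f\|_{2p}^p .
\end{equation}
The constants depend only on $d,\sigma,\delta,T,\|\lambda\|_1$, and on $R$ or $p$ respectively.
\end{theorem}

\begin{theorem}\label{thm_loss}
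Let $p\ge1$, $\sqrt\delta\le\sigma^2$ and
\begin{equation}\label{loss}
\varkappa(2p-1)\sqrt\delta>\sigma^2+\frac{\sqrt3}{2}\frac{\delta}{\sigma^2}.
\end{equation}
Then there are a time-independent $b\in\F_\delta$ and $f\in C_c^\infty$ such that $u(t)\notin L^p(\Omega,W^{1,p}_{\loc})$ for every $t\in(0,T]$.
\end{theorem}

For example, when $p=2$, estimate \eqref{grad} holds in every dimension for $\sqrt\delta<\sigma^2/6$, and fails in every dimension for $0.22\,\sigma^2\le\sqrt\delta\le\sigma^2$.

\begin{remark}[SDEs]
Both conservative classes in Theorem \ref{thm_ste}(\textit{iii}) are invariant under $b\mapsto-b(T-\cdot,\cdot)$, so Theorem \ref{thm_sde} applies to them. In particular it applies to every divergence-free drift in $L^\infty([0,T],L^d)$. This class contains a drift with no strong solution starting from the origin \cite[Theorem 1.2 of the introduction]{LZ}, so ``a.e.\ $x$'' cannot be replaced by ``every $x$'' in Theorem \ref{thm_sde}. For divergence-free drifts, uniqueness for the STE in a class close to ours is due to \cite{FNO}; what is added here is the representation by strong characteristics.
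\end{remark}

\begin{remark}[Other classes of solutions]
Let $b$ be conservative. Uniqueness also holds in the class used in \cite[Theorem 3]{KSS}, where $u$ is possibly unbounded, is adapted to a larger filtration, has $u,\nabla u\in L^2(\Omega\times[0,T]\times D_R)$, and satisfies the It\^o form of \eqref{ste} against test functions. Indeed, let $u$ be the difference of two such solutions and put $\Phi(u)=u^2/(1+u^2)$. Mollify $u$ in $x$, apply It\^o's formula to $\Phi$, and remove the mollification, using $b\cdot\nabla u\in L^1(\Omega\times[0,T]\times D_R)$. This shows that $\E\Phi(u)$ is an energy solution with datum $0$. It vanishes by Lemma \ref{l_uniq} below.

Unbounded data reduce to bounded ones. The truncations of $f(Y^{t,x}_t)$ are the weak solutions with truncated data, and truncation does not increase the right-hand side of \eqref{grad}.
\end{remark}

\section{A priori estimates}

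The substitution $x\mapsto\sigma x$ replaces $(\sigma,\delta)$ by $(1,\delta/\sigma^4)$. \emph{From now on $\sigma=1$.}

In this section the drifts are in $C_c^\infty(Q)$ and $f\in C_c^\infty$. The spatial derivatives of the flows are then bounded by deterministic constants, and the displacement at time $t$ is at most $C+|B_t|$. This gives the smoothness and decay needed in the integrations by parts below.

\begin{proposition}\label{p_two}
There is $K=K(d)$ with the following property. Let $X,X'$ solve \eqref{sde} with drifts $c,c'\in C_c^\infty(Q)$ and the same Brownian motion. Put $w=(Mc)^2+(Mc')^2$ and, for $t\le T$,
$$
G(x,z)=\E\Bigl[|f(X^x_t)-f(X'^{\,x+z}_t)|^2\exp\Bigl(-K\int_0^t\bigl(w(s,X^x_s)+w(s,X'^{\,x+z}_s)\bigr)ds\Bigr)\Bigr].
$$
Then, for $0<\eps\le1$ and with $C=C(d,T)$,
\begin{equation}\label{E1}\tag{$E_1$}
\eps^{-d}\int_{D_\eps}\int_{\R^d}G^2\,dx\,dz\le C\bigl(\eps^2\|f\|_{W^{1,4}}^4+\eps^{-2}\|f\|_\infty^4\|c-c'\|^2_{L^2(Q)}\bigr).
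\end{equation}
\end{proposition}

\begin{proposition}\label{p_exp}
Let $b\in C_c^\infty(Q)$ satisfy \eqref{fb} with $\delta<1$. There are $\gamma=\gamma(d,\delta)>0$ and $C=C(d,\delta,T,\|\lambda\|_1,R)$ such that
\begin{equation}\label{E2}\tag{$E_2$}
\int_{D_R}\E\exp\Bigl(2\gamma\int_0^t(Mb)^2(t-s,Y^{t,x}_s)\,ds\Bigr)dx\le C,\qquad t\le T .
\end{equation}
\end{proposition}

\begin{proposition}\label{p_grad}
Let $b\in C_c^\infty(Q)$ satisfy \eqref{fb}, and assume {\rm(a)} or {\rm(b)} of Theorem \ref{thm_reg}. Then \eqref{grad} holds with $C=C(d,p,\delta,T,\|\lambda\|_1)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p_two}]
\textit{Step 1.} For a smooth function $g$ and $z\ne0$ put
$$
\Xi_zg(x)=\frac1{|D_{|z|}|}\int_{D_{|z|}}\int_0^1\bigl[y\,g(x+ry)+(z-y)\,g(x+z+r(y-z))\bigr]dr\,dy .
$$
After integration in $r$, the divergences of the two terms are $g(x+y)-g(x)$ and $g(x+z)-g(x+y)$. Hence
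\begin{equation}\label{xi}
\dv_x\Xi_zg(x)=g(x+z)-g(x),\qquad|\Xi_zg(x)|\le2^{d+1}|z|\bigl(Mg(x)+Mg(x+z)\bigr).
\end{equation}

\textit{Step 2.} The function $w$ is bounded and Lipschitz, so it is a uniform limit of smooth majorants with bounded derivatives. It suffices to prove \eqref{E1} with such a majorant, still denoted by $w$.

Put $\mathcal V=K(w(s,x)+w(s,x+z))$. Define $G(s,x,z)$ as $G(x,z)$, but with both trajectories started at time $s$. The noise does not act on the difference of the trajectories, so the backward Kolmogorov equation is
$$
-\partial_sG=\tfrac12\Delta_xG+c(x)\cdot\nabla_xG+\bigl(c'(x+z)-c(x)\bigr)\cdot\nabla_zG-\mathcal VG,
$$
with $G(t,x,z)=|f(x)-f(x+z)|^2$. Let $\rho(z)=(\eps^2+|z|^2)^{-(d+2)/2}$. Then
$$
|\nabla\rho|\le\frac{(d+2)\rho}{\max(\eps,|z|)},\qquad\int\rho\,dz=C\eps^{-2}.
$$
Multiply the equation by $2\rho G$ and integrate in $(x,z)$. Integration by parts in $z$ produces
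$$
-\iint G^2\Bigl[\rho\,(\dv c')(x+z)+\nabla\rho\cdot\bigl(c(x+z)-c(x)\bigr)+\nabla\rho\cdot(c'-c)(x+z)\Bigr].
$$
The first two terms in the bracket are divergences in $x$, the second by \eqref{xi}. Therefore
$$
-\frac d{ds}\iint\rho G^2=-\iint\rho|\nabla_xG|^2+2\iint G\,\Theta\cdot\nabla_xG-2\iint\rho\mathcal VG^2-\iint G^2\nabla\rho\cdot(c'-c)(x+z),
$$
where $\Theta=\rho\,(c(x)+c'(x+z))+\sum_i\partial_i\rho\;\Xi_zc_i$.

By \eqref{xi} we can choose $K=K(d)$ so that $|\Theta|^2\le\rho^2\mathcal V$. The sum of the first three terms on the right is then nonpositive. Since $G\le4\|f\|_\infty^2$, the last term is at most
$$
\iint\rho G^2+C\eps^{-4}\|f\|_\infty^4\|c(s)-c'(s)\|_2^2 .
$$
At $s=t$ we have $\iint\rho G^2\le C\|f\|_{W^{1,4}}^4\int|z|^{-d-2}\min(|z|^4,1)\,dz$, and this integral is finite. Apply Gronwall's lemma and use $\eps^2\rho\ge C^{-1}\eps^{-d}$ on $D_\eps$.
\end{proof}

The next lemma is essentially due to Maz'ya and Verbitsky \cite{MV}. We give a proof in order to keep track of $\lambda$.

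\begin{lemma}\label{l_max}
If $b\in C_c^\infty(\R^d,\R^d)$ satisfies \eqref{fb} with constants $\delta,\lambda$, then $Mb$ satisfies \eqref{fb} with constants $C_d\delta,\lambda$.
\end{lemma}

\begin{proof}
Suppose first that $\|b\varphi\|_2\le\|\nabla\varphi\|_2$ for all $\varphi$. Let $I=(-\Delta)^{-1}$, and take $0\le\varphi_0\in C_c^\infty$, $\varphi_0\not\equiv0$. The series $\psi=\sum_{k\ge0}(\frac12I|b|^2)^kI\varphi_0$ converges in $\dot W^{1,2}$. Its sum is smooth and positive, and $-\Delta\psi\ge\frac12|b|^2\psi$. With $\alpha=1/d$ we get $-\Delta\psi^\alpha\ge\frac\alpha2|b|^2\psi^\alpha$, and so $I(|b|^2\psi^\alpha)\le2d\,\psi^\alpha$.

Put $\omega_x(y)=|x-y|^{2-d}\psi^\alpha(y)$. We have $M\psi\le\psi$ by superharmonicity, and $(d-2)/(1-\alpha)<d$. So H\"older's inequality gives $M\omega_x\le C\omega_x$. The Fefferman--Stein inequality $\langle(Mb)^2\omega\rangle\le C\langle|b|^2M\omega\rangle$, valid for all $\omega\ge0$ \cite{FS}, now yields $I((Mb)^2\psi^\alpha)\le C\psi^\alpha$. By Schur's test $\|(Mb)I(Mb)\|_{2\to2}\le C$, that is, $\|(Mb)\varphi\|_2^2\le C\|\nabla\varphi\|_2^2$.

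In general, rescale so that $\delta=\lambda=1$. By \eqref{fb}, the averages of $|b|$ over balls of radius at least $1$ are at most $C$. Let $\zeta_y(x)=\zeta(x-y)$, where $\zeta\in C_c^\infty$ equals $1$ on $D_2$. Then $Mb\le M(\zeta_yb)+C$ on $y+D_1$. Also $\|\zeta_yb\varphi\|_2\le C\|\nabla\varphi\|_2$, by \eqref{fb} and Hardy's inequality. Apply the first case to the field $\zeta_yb$ and the function $\varphi\,\zeta'(\cdot-y)$, with a fixed nonzero $\zeta'\in C_c^\infty(D_1)$, and integrate over $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_exp}]
The expectation $v(t,x)$ in \eqref{E2} solves
$$
\partial_tv=\tfrac12\Delta v-b\cdot\nabla v+2\gamma(Mb)^2v,\qquad v(0)=1 .
$$
Choose $r>1$ with $1-1/r>\sqrt\delta$, and put $\psi=v^{r/2}$, $\eta=e^{-|x|}$. Then
$$
\frac d{dt}\|\eta\psi\|_2^2=-2\Bigl(1-\frac1r\Bigr)\|\eta\nabla\psi\|_2^2-2\langle\psi\nabla\eta+b\eta\psi,\eta\nabla\psi\rangle+2r\gamma\|(Mb)\eta\psi\|_2^2 .
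$$
Since $|\nabla\eta|=\eta$, \eqref{fb} gives
$$
\|b\eta\psi\|_2\le\sqrt\delta\bigl(\|\eta\nabla\psi\|_2+2\sqrt\lambda\,\|\eta\psi\|_2\bigr).
$$
By Lemma \ref{l_max} the same holds for $Mb$, with $C_d\delta$ in place of $\delta$. For small $\gamma$ the gradient terms are therefore absorbed, and $\frac d{dt}\|\eta\psi\|_2^2\le C\lambda(t)\|\eta\psi\|_2^2$. Gronwall's lemma gives \eqref{E2}.
\end{proof}

\begin{lemma}\label{l_aniso}
Let $b:\R^d\to\R^d$ satisfy \eqref{fb} with constants $\delta,\lambda$. Put $N(\varphi)=\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2$. Then for every unit vector $e$
$$
\|b\varphi\|_2\,\|e\cdot\nabla\varphi\|_2\le\frac\varkappa2\sqrt\delta\,N(\varphi).
$$
\end{lemma}

\begin{proof}
We may take $e=e_1$; write $x=(x_1,x')$. Let $\Gamma$ be the convolution kernel of $(\lambda-\Delta)^{-1}$, and let $A=\sqrt3\,(\lambda-\frac13\partial_1^2-\Delta_{x'})$. The kernel of $A^{-1}$ is $\Gamma(\sqrt3x_1,x')$. It is at most $\Gamma(x)$, because $\Gamma$ is radially decreasing. Hence
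$$
\bigl\||b|A^{-1}|b|\bigr\|_{2\to2}\le\bigl\||b|(\lambda-\Delta)^{-1}|b|\bigr\|_{2\to2}\le\delta .
$$
With $a=\|\partial_1\varphi\|_2^2$, this means $\|b\varphi\|_2^2\le\delta\langle A\varphi,\varphi\rangle=\delta(3N-2a)/\sqrt3$. Finally, $a(3N-2a)\le\frac98N^2$ and $9/(8\sqrt3)=\varkappa^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_grad}]
\textit{Case} (a). For $e\in\R^d$ put $H(t,x,e)=\E|e\cdot\nabla u(t,x)|^p$. Differentiate \eqref{ste} in the direction $e$, apply It\^o's formula and take expectations:
$$
\partial_tH=\tfrac12\Delta_xH-b\cdot\nabla_xH-(Je)\cdot\nabla_eH,\qquad J_{ij}=\partial_jb_i .
$$
Let $S$ be the unit sphere. The function $H^2$ is homogeneous of degree $2p$ in $e$, so the divergence theorem in the unit ball gives
$$
\int_S(Je)\cdot\nabla_eH^2\,de=\int_SH^2\bigl((2p+d)\,e\cdot Je-\dv b\bigr)de .
$$
Multiply the equation by $2H$, integrate over $\R^d\times S$, and move the derivative off $b$. Writing $\nabla=\nabla_x$, we obtain
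$$
\frac d{dt}\int_S\|H\|_2^2\,de+\int_S\|\nabla H\|_2^2\,de=2\int_S\langle bH,P\rangle\,de,\qquad P=(2p+d)(e\cdot\nabla H)\,e-2\nabla H .
$$
With $n=2p+d-2$ we have $|P|^2=(n^2-4)(e\cdot\nabla H)^2+4|\nabla H|^2$. For each fixed $e$, Lemma \ref{l_aniso} and \eqref{fb} give
$$
2\|bH\|_2\|P\|_2\le\bigl(\varkappa^2(n^2-4)+16\bigr)^{1/2}\sqrt\delta\,N(H)\le\varkappa(n+1)\sqrt\delta\,N(H).
$$
By (a), $\varkappa(n+1)\sqrt\delta<1$. Gronwall's lemma then yields
$$
\sup_t\int_S\|H\|_2^2\,de+\int_0^T\!\!\int_S\|\nabla H\|_2^2\,de\,dt\le C\|\nabla f\|_{2p}^{2p}.
$$
Since $\int_SH\,de$ is a constant multiple of $\E|\nabla u|^p$, estimate \eqref{grad} follows from the Sobolev inequality.

\smallskip
\textit{Case} (b). As in \cite{BFGM,KSS}, consider the symmetric tensor $V_I=\E\prod_{r=1}^p\partial_{i_r}u$, where $I=(i_1,\dots,i_p)$. Let $I[r,k]$ denote $I$ with $i_r$ replaced by $k$, and sum over repeated indices. Then
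$$
\partial_tV_I=\tfrac12\Delta V_I-b\cdot\nabla V_I-\sum_r\partial_{i_r}b_k\,V_{I[r,k]} .
$$
For multi-indices $L$ of length $p-1$ put $(\dv V)_L=\partial_iV_{iL}$, and set $P_{kI}=-\partial_kV_I+\sum_r\partial_{i_r}V_{I[r,k]}$. Multiplying by $V_I$ and integrating by parts, we get
$$
\frac12\frac d{dt}\|V\|_2^2+\frac12\|\nabla V\|_2^2=\langle b_kV_I,P_{kI}\rangle+p\,\langle b_kV_{kL},(\dv V)_L\rangle\le\bigl\||b||V|\bigr\|_2\bigl(\|P\|_2+p\|\dv V\|_2\bigr),
$$
where all tensor norms are Euclidean.

The tensor $P$ is a sum of $p+1$ terms, each of $L^2$ norm $\|\nabla V\|_2$. After two integrations by parts, the inner product of two distinct terms equals $-\|\dv V\|_2^2$ if one of them is $-\partial_kV_I$, and $\|\dv V\|_2^2$ otherwise. Thus
$$
\|P\|_2^2=(p+1)\|\nabla V\|_2^2+p(p-3)\|\dv V\|_2^2 .
$$
By Plancherel's theorem, $\|\dv V\|_2^2=\theta\|\nabla V\|_2^2$ with $\theta\in[0,1]$. Moreover
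$$
\sqrt{p+1+p(p-3)\theta}+p\sqrt\theta\le2p-1 .
$$
For $p\ge4$ this follows by monotonicity in $\theta$, and for $p=2$ from the Cauchy--Schwarz inequality. Hence the right-hand side of the energy identity is at most $(2p-1)\sqrt\delta\,(\|\nabla V\|_2^2+\lambda\|V\|_2^2)$. We conclude as in case (a), since $\E|\nabla u|^p$ is a contraction of $V$ and $|V(0)|=|\nabla f|^p$.
\end{proof}

\section{Proof of Theorem \ref{thm_sde}}

Let $W$ be the coordinate process on $C([0,T],\R^d)$, let $\W_x$ be Wiener measure started at $x$, with expectation $\E_x$, and put $\nu_R=\int_{D_R}\W_x\,dx$. For Borel $g\ge0$,
\begin{equation}\label{occ}
\int\Bigl(\int_0^Tg(s,W_s)\,ds\Bigr)d\nu_R\le\|g\|_{L^1(Q)} .
\end{equation}
Paths are bounded, so for any $c\in L^2_{\loc}(Q)$ and a.e.\ $x$ the following are well defined $\W_x$-a.s.:
$$
A=\int_0^T|c(s,W_s)|^2ds,\qquad Z=e^{\int_0^Tc(s,W_s)dW_s-A/2},\qquad\mathcal B_s=W_s-x-\int_0^sc(r,W_r)\,dr .
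$$

For such $x$ we use a standard form of Girsanov's theorem \cite[Ch.\,7]{LS}: \emph{a weak solution of finite energy exists if and only if $\E_xZ=1$, and then every such solution $(X,B)$ has the law of $(W,\mathcal B)$ under $Z\W_x$.} (For the converse part, stop when the energy reaches $n$, apply Girsanov's theorem, and let $n\to\infty$.)

Let $A_m,Z_m,\mathcal B_m$ correspond to $c_m$. By \eqref{occ}, $\int_0^T|c_m-c|^2(s,W_s)\,ds\to0$ in $\nu_R$-measure. Hence
\begin{equation}\label{zconv}
A_m\to A,\qquad Z_m\to Z,\qquad\sup_s|\mathcal B_{m,s}-\mathcal B_s|\to0\qquad\text{in $\nu_R$-measure}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_sde}]
Since $c$ is non-explosive, $\E_xZ=1=\E_xZ_m$ for a.e.\ $x$. By Scheff\'e's lemma, $Z_m\to Z$ in $L^1(\nu_R)$ for every $R$. Fix $R$. The law of $X^m$ on $\Omega\times D_{R+1}$ is $\mathsf P_m=Z_m\nu_{R+1}$. These laws converge in total variation, so they are tight and uniformly absolutely continuous with respect to $\nu_{R+1}$.

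\smallskip
\textit{Step 1.} We show that $X^m$ converges. Fix $t\le T$, $f\in C_c^\infty$ and $\eta>0$. Choose $R'$ so that the set of paths leaving $D_{R'}$ has $\mathsf P_m$-measure less than $\eta$ for all $m$. Let $\chi\in C_c^\infty$ equal $1$ on $D_{R'}$.

By the maximal theorem, the functions $w_{mn}=(M(\chi c_m))^2+(M(\chi c_n))^2$ are bounded in $L^1(Q)$. By \eqref{occ} and uniform absolute continuity, there is $L$ such that
$$
\mathsf P_k\Bigl(\int_0^Tw_{mn}(s,W_s)\,ds>L\Bigr)<\eta\qquad\text{for all }k,m,n .
$$
Outside these exceptional sets, $X^{m,x}$ and $X^{n,x+z}$ coincide with the solutions for the drifts $\chi c_m$ and $\chi c_n$, and the exponential in Proposition \ref{p_two} is at least $e^{-2KL}$. So \eqref{E1} and the Cauchy--Schwarz inequality give
$$
\eps^{-d}\int_{D_\eps}\int_{D_R}\E|f(X^{m,x}_t)-f(X^{n,x+z}_t)|^2dx\,dz\le C\eta+Ce^{2KL}\bigl(\eps+\eps^{-1}\|\chi(c_m-c_n)\|_{L^2(Q)}\bigr),
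$$
with $C=C(d,T,R,f)$.

Use this for the pairs $(m,n)$ and $(n,n)$, together with the triangle inequality. Letting $m,n\to\infty$, then $\eps\to0$, then $\eta\to0$, we see that $f(X^{m}_t)$ is a Cauchy sequence in $L^2(\Omega\times D_R)$. As $f$ and $t$ are arbitrary and the laws are tight on path space, $X^m$ converges in measure on $\Omega\times D_R$, uniformly in time. The limit $X$ is jointly measurable, and $X^x$ is adapted to the filtration of $B$ for a.e.\ $x$.

\smallskip
\textit{Step 2.} Pass to a subsequence along which, for a.e.\ $x$, we have $X^{m,x}\to X^x$ a.s., $\E_x|Z_m-Z|\to0$, and $\mathcal B_m\to\mathcal B$ uniformly, $\W_x$-a.s. The pair $(X^{m,x},B)$ has the law of $(W,\mathcal B_m)$ under $Z_m\W_x$. In the limit, $(X^x,B)$ has the law of $(W,\mathcal B)$ under $Z\W_x$. Thus $X^x$ is a strong solution of finite energy; write $X^x=\Psi_x(B)$.

Any other solution $(X',B')$ of finite energy has the same joint law, and so $X'=\Psi_x(B')$ a.s. This is pathwise uniqueness (the argument is that of Cherny \cite{Ch}).

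Finally, the laws of $X^m_T$ converge in total variation to the absolutely continuous law of $X_T$. Approximating $f\in L^\infty$ in $L^1$ of this law by uniformly bounded continuous functions, we obtain $f(X^m_T)\to f(X_T)$ in measure.
\end{proof}

\section{Proof of Theorem \ref{thm_ste}}

Let $b_m\in C_c^\infty(Q)$ converge to $b$ in $L^2_{\loc}(Q)$, and let $Y^m$ be the corresponding solutions of \eqref{back}. For $0\le\eps\le1$ put
$$
u_{m,\eps}(t,x)=f(Y^{m,t,x}_t)\exp\Bigl(-\eps\int_0^t|b_m|^2(t-s,Y^{m,t,x}_s)\,ds\Bigr),\qquad u_m=u_{m,0}.
$$
Let $Z^t$, $A^t$ be the functionals of the previous section for the drift $-b(t-\cdot,\cdot)$ on $[0,t]$, and set $q(t,x)=\E_xZ^t$. Thus $b$ is conservative if and only if $q(t,\cdot)=1$ a.e.\ for every $t$.

\begin{lemma}\label{l_ex}
{\rm(\textit{i})} If $\eps_m\to0$, then every weak-$*$ limit point of $u_{m,\eps_m}$ in $L^\infty(\Omega\times Q)$ is a weak solution of \eqref{ste}. For fixed $h$ and $\varphi\in C_c^\infty$, the functions $t\mapsto\langle u_m^h(t),\varphi\rangle$ are equicontinuous.

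{\rm(\textit{ii})} The function $q$ is an energy solution with drift $b$ and datum $1$. Moreover, \eqref{ste} with $f=1$ has a weak solution with $\E u=q$.
\end{lemma}

\begin{proof}
(\textit{i}) By the Cameron--Martin and Feynman--Kac formulas, $v=u^h_{m,\eps}$ satisfies $|v|\le\|f\|_\infty$ and
\begin{equation}\label{kill}
\partial_tv=\tfrac12\Delta v-(b_m+h)\cdot\nabla v-\eps|b_m|^2v,\qquad v(0)=f .
\end{equation}
Multiply by $\zeta^2v$, where $\zeta\in C_c^\infty$. The last term has a favorable sign, and the drift term is at most $\|f\|_\infty\|\zeta(b_m+h)\|_2\|\zeta\nabla v\|_2$. So $\nabla v$ is bounded in $L^2_{\loc}(Q)$, uniformly in $m$ and $\eps$.

Since $b_m$ converges strongly in $L^2_{\loc}(Q)$, we can pass to the limit in \eqref{kill}. The equicontinuity follows from the same equation, because $|b_m|^2$ is locally uniformly integrable. Progressive measurability is preserved under weak limits.

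(\textit{ii}) For $f=1$ we have $\E u_{m,\eps}(t,x)=\E_x[Z^t_me^{-\eps A^t_m}]$. The $(1+2\eps)$-th power of $Z^t_me^{-\eps A^t_m}$ is the Girsanov exponential of the drift multiplied by $1+2\eps$, so its expectation is $1$. Thus for $\eps>0$ these variables are uniformly integrable. By \eqref{zconv} and monotone convergence,
$$
\lim_{\eps\downarrow0}\lim_{m\to\infty}\E u_{m,\eps}(t)=q(t)\quad\text{in }L^1_{\loc},\text{ for every }t .
$$
Taking these two limits in \eqref{kill} gives the first assertion. For the second, choose $\eps_m\to0$ so slowly that $\E u_{m,\eps_m}\to q$ in $L^1_{\loc}(Q)$, and apply (\textit{i}).
\end{proof}

\begin{lemma}\label{l_uniq}
If $b$ is conservative and $h\in L^\infty([0,T],\R^d)$, then every energy solution with drift $b+h$ and datum $0$ vanishes.
\end{lemma}

\begin{proof}
A Cameron--Martin change of measure shows that $b+h$ is conservative, so we may take $h=0$. Fix $t$, and let $v_\eps$ be a mollification of the solution $v$ in $x$. By It\^o's formula,
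$$
v_\eps(t-s,W_s)=v_\eps(t,x)+\int_0^s\nabla v_\eps(t-r,W_r)\,dW_r+\int_0^s(b\cdot\nabla v)_\eps(t-r,W_r)\,dr .
$$
We have $\nabla v_\eps\to\nabla v$ in $L^2_{\loc}(Q)$ and $(b\cdot\nabla v)_\eps\to b\cdot\nabla v$ in $L^1_{\loc}(Q)$. By \eqref{occ}, along a subsequence and for a.e.\ $x$, the right-hand side converges uniformly in $\W_x$-probability to
$$
\mathcal N_s=v(t,x)+\int_0^s\nabla v(t-r,W_r)\cdot\bigl(dW_r+b(t-r,W_r)\,dr\bigr).
$$
The left-hand side shows that $|\mathcal N_s|\le\|v\|_\infty$ and $\mathcal N_t=0$. Under the probability measure $Z^t\W_x$, the process $\mathcal N$ is a bounded local martingale. Hence $v(t,x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ste}]
(\textit{i}) Existence is Lemma \ref{l_ex}(\textit{i}). If $b$ is conservative, uniqueness follows from Lemma \ref{l_uniq} and the totality of the $\mathcal E_h$.

If $b$ is not conservative, then $q(t)\ne1$ for some $t$. Since $q$ is weakly continuous in $t$, we have $q\neq1$ on a subset of $Q$ of positive measure. So for $f=1$ the solution in Lemma \ref{l_ex}(\textit{ii}) differs from the constant solution. By linearity, uniqueness fails for every $f$.

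\smallskip
(\textit{ii}) For each $t$, Theorem \ref{thm_sde} applied to \eqref{back} gives $u_m(t)\to u(t):=f(Y^{t,\cdot}_t)$ in $L^2(\Omega\times D_R)$. Let $t_m\to t$. By the equicontinuity in Lemma \ref{l_ex}(\textit{i}), $u_m(t_m)\to u(t)$ weakly in $L^2(\Omega\times D_R)$. The same statement for the datum $f^2$ shows that the norms converge, so the convergence is strong. This applies to every subsequence of $\{b_m\}$. Hence $u_m\to u$ in $C([0,T],L^2(\Omega\times D_R))$, and $u$ is the weak solution by Lemma \ref{l_ex}(\textit{i}).

Now let $b$ and $b_m$ be independent of time, and let $f\in C_c^\infty$. With $U_m=\int_0^tu_m\,ds$ and $U'_m=\int_0^tu_m\,dB_s$, the It\^o form of \eqref{ste} reads
$$
u_m(t)-f+b_m\cdot\nabla U_m+\dv U'_m=\tfrac12\Delta U_m .
$$
Here $|U_m|\le T\|f\|_\infty$ and $\E|U'_m|^2\le dT\|f\|_\infty^2$. Multiplying by $\zeta^2U_m$ and taking expectations, we get $\E\|\zeta\nabla U_m\|_2^2\le C\|f\|_\infty^2$, uniformly in $m$. Passing to the weak limit gives \eqref{ident}. A general $f$ is a bounded a.e.\ limit of functions in $C_c^\infty$, and the corresponding solutions converge a.e., because the law of $Y^{t,x}_t$ is absolutely continuous.

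\smallskip
(\textit{iii}) By Lemma \ref{l_ex}(\textit{ii}), $v=1-q$ is an energy solution with datum $0$. We must show that it vanishes. Mollification in $x$ gives the chain rule, for $\Phi\in C^2$ and $\zeta\in C_c^\infty$:
\begin{equation}\label{chain}
\frac d{dt}\langle\zeta\Phi(v)\rangle=-\tfrac12\langle\nabla\zeta,\nabla\Phi(v)\rangle-\tfrac12\langle\zeta\Phi''(v)|\nabla v|^2\rangle-\langle\zeta b\cdot\nabla\Phi(v)\rangle .
\end{equation}

Let $b\in\F_\delta$ with $\delta\le1$. We use an exponential test function, an idea from \cite{Ki,KS2}. Take $\Phi(v)=e^{kv}=\psi^2$ with $k>0$, and $\zeta=\eta^2$ with $\eta\in C_c^\infty$. The right-hand side of \eqref{chain} is at most
$$
-2\langle\psi\nabla\eta,\eta\nabla\psi\rangle-2\|\eta\nabla\psi\|_2^2+\|\eta\nabla\psi\|_2^2+\|b\eta\psi\|_2^2 .
$$
By \eqref{fb}, $\|b\eta\psi\|_2^2\le\|\eta\nabla\psi+\psi\nabla\eta\|_2^2+\lambda\|\eta\psi\|_2^2$. All terms containing $\nabla\psi$ cancel, and we are left with
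$$
\langle\eta^2e^{kv(t)}\rangle\le\langle\eta^2\rangle+\int_0^t\bigl\langle(|\nabla\eta|^2+\lambda\eta^2)e^{kv}\bigr\rangle ds .
$$
Since $v$ is bounded, this extends to $\eta=e^{-|x|}$. Gronwall's lemma then bounds $\langle e^{-2|x|}e^{kv(t)}\rangle$ independently of $k$. As $v\ge0$, letting $k\to\infty$ gives $v=0$.

Next let $\dv b=0$ and $b=b'+b''$, with $b'\in L^1(Q)$ and $b''\in L^1([0,T],L^\infty)$. For $\Phi(v)=v^2$, \eqref{chain} gives
$$
\frac d{dt}\langle\zeta v^2\rangle\le\bigl\langle v^2(\tfrac12\Delta\zeta+b\cdot\nabla\zeta)\bigr\rangle,\qquad\zeta\ge0 .
$$
This extends to $\zeta=\exp(-(1+|x|^2/R^2)^{1/2})$, $R\ge1$. The right-hand side is then at most $(C+\|b''(t)\|_\infty)\langle\zeta v^2\rangle+R^{-1}\|b'(t)\|_1$. Apply Gronwall's lemma and let $R\to\infty$.

Finally, let $b$ be the field \eqref{hardy} with $\delta>1$. For a.e.\ $x$, a solution of \eqref{back} of finite energy would have a law equivalent to $\W_x$, so it would never visit $0$. Its modulus would then be a Bessel process of dimension $d-(d-2)\sqrt\delta<2$. Such a process hits $0$ before any given time with positive probability, a contradiction.
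\end{proof}

\section{Proof of Theorem \ref{thm_reg}}

Extend $b$ by $0$ and $\lambda$ by $1$ outside $[0,T]$. Let $b_m$ be a space-time mollification of $b$, multiplied by a cutoff with values in $[0,1]$. By Jensen's inequality and translation invariance, $b_m$ satisfies \eqref{fb} with the same $\delta$ and with functions $\lambda_m$ bounded in $L^1(0,T)$.

By Theorem \ref{thm_ste}, $u_m(t)\to u(t)$ in $L^2(\Omega\times D_R)$ for every $t$. The norms to be estimated are lower semicontinuous under this convergence. We may also approximate $f$ by functions in $C_c^\infty$, boundedly a.e.\ and in the relevant Sobolev norm. So it suffices to prove the estimates for $u_m$, with $f\in C_c^\infty$. Assertion (\textit{ii}) is then Proposition \ref{p_grad}.

For (\textit{i}), assume $\|f\|_\infty+\|f\|_{W^{1,4}}\le1$. Apply Proposition \ref{p_two} on $[0,t]$ with $c=c'=-b_m(t-\cdot,\cdot)$, so that $w=2(Mc)^2$. By \eqref{E2}, the subset of $\Omega\times D_{R+1}$ on which the integral of $w$ along the trajectory exceeds $L$ has measure at most $Ce^{-\gamma L}$. Hence, for $\eps\le1$,
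$$
\eps^{-d}\int_{D_\eps}\int_{D_R}\E|u_m(t,x+z)-u_m(t,x)|^2dx\,dz\le C\bigl(e^{2KL}\eps+e^{-\gamma L}\bigr).
$$
Choosing $e^{(2K+\gamma)L}=1/\eps$ makes the right-hand side $C\eps^{\gamma/(2K+\gamma)}$. Summing over dyadic $\eps$, we bound the expected square of the Gagliardo seminorm of order $s$ for any $s<\gamma/(4K+2\gamma)$. Together with $|u_m|\le1$, this proves (\textit{i}). \qed

\section{Proof of Theorem \ref{thm_loss} (loss of regularity)}

\textit{Step 1. The drift.} Since $3(2\sqrt3)^{-1/2}=\varkappa$, condition \eqref{loss} allows us to choose $a>0$ with
\begin{equation}\label{a}
2\sqrt3\,a^2<\delta,\qquad3(2p-1)a-3a^2>1 .
\end{equation}
Put
$$
\tau(x)=-\tfrac12\log(3x_1^2+x_2^2),\qquad\beta=a\,\chi(\tau)\frac{\partial_1\tau}{\tau},\qquad b=\beta e_1 .
$$
Here $\chi$ is smooth, takes values in $[0,1]$, vanishes for $\tau\le\tau_0$ and equals $1$ for $\tau\ge\tau_0+1$. The field $b$ is smooth outside $\Sigma=\{x_1=x_2=0\}$.

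We claim that $b\in\F_\delta$ if $\tau_0$ is large. By Fubini's theorem it suffices to check this in the $(x_1,x_2)$-plane. Use polar coordinates $(r,\vartheta)$ and put $\ell=\log(1/r)$. Since $\tau\le\ell\le\tau+1$,
$$
\beta^2\le a^2\Bigl(1+\frac1{\tau_0}\Bigr)^2\frac{k(\vartheta)}{r^2\ell^2}\mathbf 1_{\{\ell\ge\tau_0\}},\qquad k(\vartheta)=\frac{9\cos^2\vartheta}{(1+2\cos^2\vartheta)^2}.
$$
The mean value of $k$ is $\sqrt3/2$, so $k=\sqrt3/2+k_1'$ with $k_1$ smooth and periodic.

Let $\varphi$ be smooth and supported in $\{r<1\}$. Hardy's inequality in the variable $\ell$ gives Leray's inequality $\|\varphi/(r\ell)\|_2\le2\|\nabla\varphi\|_2$. Integrating $k_1'$ by parts in $\vartheta$, we find
$$
\int_{\ell\ge\tau_0}\frac{k\varphi^2}{r^2\ell^2}\,dx\le\frac{\sqrt3}{2}\Bigl\|\frac{\varphi}{r\ell}\Bigr\|_2^2+\frac{2\|k_1\|_\infty}{\tau_0}\Bigl\|\frac{\varphi}{r\ell}\Bigr\|_2\|\nabla\varphi\|_2\le\Bigl(2\sqrt3+\frac{4\|k_1\|_\infty}{\tau_0}\Bigr)\|\nabla\varphi\|_2^2 .
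$$
For general $\varphi$, insert a cutoff equal to $1$ on the support of $\beta$. This increases the form-bound by an arbitrarily small amount, at the price of a constant $\lambda$. The claim now follows from the first inequality in \eqref{a}.

\smallskip
\textit{Step 2. A lower bound for the gradient.} Take $f\in C_c^\infty$ with $\partial_1f=1$ on $D_1$. Fix $t>0$, and suppose that $u(t)\in L^p(\Omega,W^{1,p}(D_1))$. Let $O\subset D_1$ be open, with closure disjoint from $\Sigma$.

Let $\tilde Y$ solve \eqref{back} for a drift $\tilde\beta e_1\in C_c^\infty$ that agrees with $b$ near $\overline O$. For each $\omega$, the set of $x$ such that $\tilde Y^{t,x}$ stays in $O$ is open. Almost everywhere on this set $Y=\tilde Y$, by Theorem \ref{thm_ste} and uniqueness for ODEs. Only the first coordinate has a drift, so on this set
$$
\partial_1u(t,x)=\exp\Bigl(-\int_0^t\partial_1\beta(\tilde Y^{t,x}_s)\,ds\Bigr).
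$$
Therefore $\E|\partial_1u(t,x)|^p\ge v(t,x)$ for a.e.\ $x\in O$, where
$$
v(t,x)=\E\Bigl[\exp\Bigl(-p\int_0^t\partial_1\beta(\tilde Y^{t,x}_s)\,ds\Bigr);\ \tilde Y^{t,x}\text{ stays in }O\Bigr].
$$
The function $v$ is smooth and positive for $t>0$, $x\in O$. It tends to $1$ locally uniformly as $t\downarrow0$, and it solves $\partial_tv=\frac12\Delta v-\beta\partial_1v-p(\partial_1\beta)v$.

As in Donsker--Varadhan \cite{DV}, we test the equation for $\log v$. For $\varphi\in C_c^\infty(O)$,
$$
\frac d{dt}\langle\varphi^2\log v\rangle=\tfrac12\|\varphi\nabla\log v\|_2^2-\langle\varphi\nabla\log v,\nabla\varphi+\beta\varphi e_1\rangle+2p\langle\beta\varphi,\partial_1\varphi\rangle .
$$
Completing the square, we see that this is at least
$$
\mathcal Q(\varphi):=(2p-1)\langle\beta\varphi,\partial_1\varphi\rangle-\tfrac12\|\nabla\varphi\|_2^2-\tfrac12\|\beta\varphi\|_2^2 .
$$
Since $O$ is arbitrary, Jensen's inequality gives, for every nonzero $\varphi\in C_c^\infty(D_1\setminus\Sigma)$,
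\begin{equation}\label{jensen}
\|\varphi\|_\infty^2\,\E\int_{D_1}|\partial_1u(t)|^pdx\ge\|\varphi\|_2^2\exp\bigl(t\,\mathcal Q(\varphi)/\|\varphi\|_2^2\bigr).
\end{equation}

\smallskip
\textit{Step 3. Test functions.} In the coordinates $\sqrt3x_1=e^{-\tau}\cos\theta$, $x_2=e^{-\tau}\sin\theta$ one finds
$$
\int_{\R^2}g(\tau)(\partial_1\tau)^2dx=\sqrt3\,\pi\int g\,d\tau,\qquad\int_{\R^2}g(\tau)|\nabla\tau|^2dx=\frac{4\pi}{\sqrt3}\int g\,d\tau .
$$
Let $\phi\in C_c^\infty(\tau_0+1,\infty)$. Using $\int\phi\phi'/\tau=\frac12\int\phi^2/\tau^2$, we see that the value of $\mathcal Q$ on $\phi(\tau)$, with all integrals taken over $\R^2$, is
$$
\frac{\pi}{2\sqrt3}\Bigl[\bigl(3(2p-1)a-3a^2\bigr)\int\frac{\phi^2}{\tau^2}\,d\tau-4\int(\phi')^2d\tau\Bigr].
$$
Hardy's inequality $\int\phi^2/\tau^2\le4\int(\phi')^2$ on the half-line is sharp and invariant under dilations. So, by \eqref{a}, we can choose $\phi$ for which this value is a positive number $c_0$. For $\phi(\tau/n)$ the value is $c_0/n$.

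Put $\varphi_n=\phi(\tau/n)\,\zeta(x_3,\dots,x_d)$, where $\zeta$ is smooth, is supported in the ball of radius $1/2$, and has $L^2$ norm $1$. For large $n$ we have $\varphi_n\in C_c^\infty(D_1\setminus\Sigma)$ and
$$
\|\varphi_n\|_\infty\le C,\qquad\|\varphi_n\|_2^2\le Ce^{-2n},\qquad\mathcal Q(\varphi_n)=\frac{c_0}{n}-\frac12\|\nabla\zeta\|_2^2\|\varphi_n\|_2^2\ge\frac{c_0}{2n}.
$$
Since $e^y\ge y^2/2$ for $y\ge0$, the right-hand side of \eqref{jensen} is at least $C^{-1}t^2n^{-2}e^{2n}$, which tends to infinity. This contradicts $u(t)\in L^p(\Omega,W^{1,p}(D_1))$. \qed

\end{document}
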